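\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\bP{\mathbf{P}}
\def\Syz{\mathrm{Syz}}
\def\Sym{\mathrm{Sym}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Second syzygy schemes via quadratic syzygies]{Second syzygy schemes of curves of large degree via quadratic syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H51; 13D02}
\keywords{Projective curves, Koszul cohomology, syzygy schemes}

\begin{document}

\begin{abstract}
Aprodu, Bruno and Sernesi showed that, under suitable hypotheses, a curve of genus $g\ge 11$ and degree at least $2g+2$ is its own second syzygy scheme. We give a short proof, by comparing the number of quadrics through the curve with the number of their minimal quadratic syzygies. The proof works for every $g\ge 2$, and shows that the only exceptions are hyperelliptic curves of degree $2g+2$ and bicanonical plane quartics.
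\end{abstract}

\maketitle

\section{Introduction}

Consider a non--degenerate complex projective scheme $X$ whose ideal is generated by quadrics. A \emph{linear syzygy} of $X$ is a relation
\[
\ell_1Q_1+\cdots+\ell_sQ_s=0,
\]
where the $Q_i$ are quadrics containing $X$ and the $\ell_i$ are linear forms. If it is written with linearly independent $\ell_i$, the span of the $Q_i$ depends only on the syzygy, and its elements are said to be \emph{involved} in it. The quadrics involved in the various linear syzygies cut out the \emph{second syzygy scheme} $\Syz_2(X)\supset X$. The construction goes back to Green, and we use it in the form given in \cite{ABS19}, \cite{ABS24}.

\medskip

Aprodu, Bruno and Sernesi asked when $\Syz_2(X)=X$. In \cite{ABS19} they observed that property $(N_2)$ is sufficient in codimension at least two, and they treated canonical curves. In \cite[Theorem 1.1]{ABS24} they obtained the equality for a smooth curve $C$ of genus $g\ge 11$, embedded by a line bundle $L$ of degree $d$, in four cases:
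\begin{itemize}
\item[(i)] $d\ge 2g+3$;
\item[(ii)] $d=2g+2$ and $C$ has no 4--secant plane;
\item[(iii)] $L=K_C+D$ with $D$ effective of degree $4$, and $C$ is a non--bielliptic curve of Clifford index at least $2$;
\item[(iv)] $L=K_C+D$ with $D$ general effective of degree $4$, and $C$ is bielliptic.
\end{itemize}
In (ii) the curve has to be taken non--hyperelliptic. Hyperelliptic curves are set apart in \cite[Remark 3.4]{ABS24}, and the conclusion is false for them, see Remark \ref{rem:ii}.

The first two cases follow from $(N_2)$, which holds by \cite{Gr84} and \cite{GL88}. Most of the work in \cite{ABS24} goes into (iii). There $C$ is replaced by its union with the 4--secant plane, and then by a cone over the canonical model. The argument relies on Green's $K_{p,1}$--theorem, on the theorems of Petri and Schreyer--Voisin, and on the study of tetragonal canonical curves in \cite{ABS19}. Case (iv) needs a separate specialization.

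\medskip

Here we give a proof that uses none of these tools, and in which secant planes and the Clifford index play no role. It yields a complete answer.

\begin{thm}\label{thm:main}
Let $C$ be a smooth projective curve of genus $g\ge 2$, embedded by the complete linear system of a line bundle $L$ of degree $d\ge 2g+2$. Then $\Syz_2(C)=C$ as schemes, with exactly two exceptions:
\begin{itemize}
\item[(a)] $C$ is hyperelliptic and $d=2g+2$, where $\Syz_2(C)$ is a rational normal surface scroll;
\item[(b)] $C$ is a plane quartic and $L=2K_C$, where $\Syz_2(C)$ is the Veronese surface.
\end{itemize}
\end{thm}

This contains (i)--(iv), because a bielliptic curve of genus at least $4$ is not hyperelliptic, by the Castelnuovo--Severi inequality. It also covers trigonal curves, all divisors $D$ on bielliptic curves, and the genera below $11$.

\medskip

The proof is a count. In Section \ref{sec:prelim} we show that if $X$ is cut out by $m$ independent quadrics and $\Syz_2(X)\ne X$, then $\dim K_{2,2}(X)\ge m-1$. Thus $(N_2)$ is allowed to fail, provided that it does not fail by too much. For $d\ge 2g+3$ one has $K_{2,2}(C)=0$ (Section \ref{sec:N2}). For $d=2g+2$ one has $m-1=\binom{g+1}{2}$, whereas $\dim K_{2,2}(C)\le g$ outside (a) and (b) (Section \ref{sec:2g+2}). This last bound is a consequence of a recent formula of Lee, Li and Park \cite[Theorem 1.3]{LLP}. We do not assume their result, and prove the part we need in Section \ref{sec:proof} by dividing by a determinant. Section \ref{sec:exceptions} describes the two exceptions.

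\section{Preliminaries}\label{sec:prelim}

\subsection{The second syzygy scheme}

Let $X\subset\bP V^\vee$ be a non--degenerate scheme whose homogeneous ideal $I_X$ is generated by the space of quadrics $I_{X,2}$. Denote by
\[
R_k=\ker\left\{\Sym^kV\otimes I_{X,2}\to \Sym^{k+2}V\right\}
\]
the space of relations with coefficients of degree $k$. The Koszul group $K_{2,k}(X)$ of the homogeneous coordinate ring is the space of minimal relations of this degree, so that
\[
K_{2,1}(X)\cong R_1,\qquad K_{2,2}(X)\cong R_2/(V\cdot R_1).
\]

\begin{definition}[see \cite{ABS24}, Section 2.1]
Let $J_X\subset I_{X,2}$ be the image of the contraction $R_1\otimes V^\vee\to I_{X,2}$, that is, the smallest subspace with $R_1\subset V\otimes J_X$. Then $\Syz_2(X)$ is the scheme defined by the ideal generated by $J_X$.
\end{definition}

The following criterion is a quantitative form of the argument of \cite[Proposition 2]{ABS19}, which uses one trivial relation $Q'\cdot Q-Q\cdot Q'=0$ to treat varieties with property $(N_2)$. We use $m-1$ of them.

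\begin{lemma}\label{lem:count}
Put $m=\dim I_{X,2}$. If $\dim K_{2,2}(X)<m-1$, then $J_X=I_{X,2}$, and hence $\Syz_2(X)=X$.
\end{lemma}

\begin{proof}
Suppose that $J_X\ne I_{X,2}$, and choose a basis $Q_1,\ldots,Q_m$ of $I_{X,2}$ with $J_X\subset\langle Q_2,\ldots,Q_m\rangle$. Send each relation $\sum a_i\otimes Q_i$ to its first coefficient $a_1$. This map vanishes on $R_1$, hence on $V\cdot R_1$, and so it induces a linear map
\[
K_{2,2}(X)\longrightarrow\Sym^2V.
\]
For $j=2,\ldots,m$, the relation $Q_j\otimes Q_1-Q_1\otimes Q_j$ is sent to $Q_j$. The induced map therefore has rank at least $m-1$, contrary to the hypothesis.
\end{proof}

\subsection{Curves of large degree}\label{sub:facts}

From now on $C$ and $L$ are as in Theorem \ref{thm:main}. We write $K=K_C$, $V=H^0(L)$ and $r=\dim V-1=d-g$. Besides the theorems of Riemann--Roch and Clifford, we use three standard facts.

\begin{itemize}
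\item[(F1)] As $d\ge 2g+2$, the curve is projectively normal and its ideal is generated by quadrics (Castelnuovo, Mumford, Fujita, Saint-Donat; see \cite[Theorem 4.a.1]{Gr84}).
\item[(F2)] Serre duality, in the form \cite[Theorem 2.c.6]{Gr84}, identifies $K_{2,2}(C)^\vee$ with $K_{r-3,0}(C,K;L)$. As $H^0(K-L)=0$, this means that
\[
K_{2,2}(C)^\vee\cong\ker\left\{\wedge^nV\otimes H^0(K)\stackrel{\delta}{\longrightarrow}\wedge^{n-1}V\otimes H^0(K+L)\right\},
\]
where $n=r-3=d-g-3$ and $\delta$ is the Koszul differential.
\item[(F3)] If $C$ is not hyperelliptic and $E$ is a sum of $g-2$ general points, then $|K-E|$ is a base point free pencil.
\end{itemize}
The last fact comes from the general position theorem \cite[Chapter III, \S1]{ACGH}. Indeed, $E$ is part of a general hyperplane section of the canonical curve. This section consists of distinct points, any $g-1$ of which are independent, so none of the residual points lies in the span of $E$.

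By (F1), the number of quadrics is
\begin{equation}\label{eq:m}
m=\binom{r+2}{2}-(2d+1-g)=\binom{r}{2}-g\ \ge\ \binom{g+1}{2}+1,
\end{equation}
with equality for $d=2g+2$.

\subsection{Koszul cycles as sections on a product}

It is a familiar device to read Koszul classes as sections on products of the curve, see \cite{Gr84b}, \cite{Vo02}, \cite{EL15}. In our case it takes the following form. By the K\"unneth formula, $\wedge^nV\otimes H^0(K)$ is the space of sections
\[
\gamma(x;y)=\gamma(x_1,\ldots,x_n;y)
\]
of $L^{\boxtimes n}\boxtimes K$ on $C^n\times C$ which are alternating in $x_1,\ldots,x_n$. Up to a non--zero constant, $\delta$ is the restriction to $y=x_n$. Since $\gamma$ is alternating, (F2) becomes
\begin{equation}\label{eq:Z}
K_{2,2}(C)^\vee\cong Z:=\left\{\gamma\in\wedge^nV\otimes H^0(K)\ :\ \gamma(x;x_i)\equiv 0\ \text{ for } i=1,\ldots,n\right\}.
\end{equation}
In words, $\gamma\in Z$ if for every $x\in C^n$ the holomorphic differential $\gamma(x;\cdot)$ vanishes at the points $x_1,\ldots,x_n$. Here and below, when a variable is fixed we trivialize the fibres of $L$ and $K$ at that point.

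\section{Curves of degree at least $2g+3$}\label{sec:N2}

\begin{prop}\label{prop:large}
If $d\ge 2g+3$, then $\Syz_2(C)=C$.
\end{prop}

\begin{proof}
We have $n\ge g$, and a holomorphic differential vanishing at $g$ general points is zero. Hence $Z=0$ and $K_{2,2}(C)=0$, which is a case of Green's theorem \cite[Theorem 4.a.1]{Gr84}. By \eqref{eq:m}, Lemma \ref{lem:count} applies.
\end{proof}

\section{Non--hyperelliptic curves of degree $2g+2$}\label{sec:2g+2}

In degree $2g+2$ the group $K_{2,2}(C)$ may be non--zero. Its size is controlled by the next statement, whose proof is given in Section \ref{sec:proof}.

\begin{prop}[cf. \cite{LLP}, Theorem 1.3]\label{prop:bound}
If $C$ is not hyperelliptic and $d=2g+2$, there is an injective linear map
\[
K_{2,2}(C)^\vee\longrightarrow\Sym^{g-1}H^0(L-K).
\]
\end{prop}

\begin{thm}\label{thm:2g+2}
Suppose that $C$ is not hyperelliptic, $d=2g+2$ and $L\ne 2K$. Then $\Syz_2(C)=C$.
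\end{thm}

\begin{proof}
The bundle $L-K$ has degree $4$, and we claim that $h^0(L-K)\le 2$. Otherwise $h^1(L-K)\ge g-2>0$, so $L-K$ is special and attains equality in Clifford's theorem. On a non--hyperelliptic curve this forces $L-K=K$, which is excluded.

Proposition \ref{prop:bound} and \eqref{eq:m} now give
\[
\dim K_{2,2}(C)\le g<\binom{g+1}{2}=m-1,
\]
and we conclude by Lemma \ref{lem:count}.
\end{proof}

In degree $2g+2$ the equality $L=2K$ forces $g=3$, so the embedding excluded here is case (b) of Theorem \ref{thm:main}.

\section{Proof of Proposition \ref{prop:bound}}\label{sec:proof}

Now $n=g-1\ge 2$. Choose a basis $\omega_1,\ldots,\omega_g$ of $H^0(K)$ and consider the section
\[
\Delta(x;y)=\det\begin{pmatrix}
\omega_1(x_1)&\cdots&\omega_1(x_n)&\omega_1(y)\\
\vdots&&\vdots&\vdots\\
\omega_g(x_1)&\cdots&\omega_g(x_n)&\omega_g(y)
\end{pmatrix}
\]
of $K^{\boxtimes n}\boxtimes K$. For general $x\in C^n$, the differentials vanishing at $x_1,\ldots,x_n$ form a one--dimensional space, spanned by $\Delta(x;\cdot)$. By \eqref{eq:Z}, every $\gamma\in Z$ can therefore be written uniquely as
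\begin{equation}\label{eq:f}
\gamma(x;y)=f(x)\,\Delta(x;y),
\end{equation}
with $f$ a rational section of $(L-K)^{\boxtimes n}$ on $C^n$. The map $\gamma\mapsto f$ is linear and injective. Moreover $f$ is symmetric, because $\gamma$ and $\Delta$ are both alternating in $x$. The regular symmetric sections of $(L-K)^{\boxtimes n}$ form the space $\Sym^nH^0(L-K)$, so it remains to prove the following.

\medskip

{\bf Claim:} $f$ has no poles.

\medskip

This can be tested one variable at a time. Indeed, an irreducible divisor in $C^n$ is mapped onto $C^{n-1}$ by at least one of the $n$ projections that forget a coordinate. (Otherwise it would be a union of fibres of each of them, and so equal to $C^n$.) A general fibre of each projection misses the indeterminacy locus of $f$, which has codimension at least two. Hence a polar divisor of $f$ would produce a pole on the general fibre of some projection. By symmetry, it suffices to fix general points $x_2,\ldots,x_n$ and to show that $f$ is regular in $t=x_1$.

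Put $E=x_2+\cdots+x_n$ and let $\alpha,\beta$ be a basis of $H^0(K-E)$. Complete it to a basis of $H^0(K)$. In this basis the matrix defining $\Delta$ is block triangular, after reordering its columns, and \eqref{eq:f} reads
\[
\gamma(t,x_2,\ldots,x_n;y)=c\,f(t)\big(\alpha(t)\beta(y)-\beta(t)\alpha(y)\big)
\]
with a constant $c\ne 0$. The left--hand side is regular, and it vanishes for $t\in E$ since $\gamma$ is alternating. Taking the coefficients of $\beta(y)$ and $\alpha(y)$, we find that
\[
f\alpha,\ f\beta\in H^0(L-E).
\]
By (F3), at every point of $C$ one of $\alpha,\beta$ generates the line bundle $K-E$. Hence $f$ is regular. This proves the Claim and Proposition \ref{prop:bound}. \qed

\begin{rem}
The map $\gamma\mapsto f$ is also onto, because $f\Delta\in Z$ for every regular symmetric $f$. These cycles appear in the work of Choe, Kwak and Park \cite[Proposition 5.4]{CKP}. Lee, Li and Park \cite{LLP} compute $\dim Z$ on the symmetric product $C_{g-1}$, using Martens' theorem and the Buchsbaum--Rim complex, and the division by $\Delta$ is an elementary version of that computation. The use of the pencil $|K-E|$ in this context goes back to Green and Lazarsfeld \cite{GL88}; see also the introduction of \cite{Ag}.
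\end{rem}

\section{The exceptional cases}\label{sec:exceptions}

Proposition \ref{prop:large} and Theorem \ref{thm:2g+2} give $\Syz_2(C)=C$ outside (a) and (b). The next statement completes the proof of Theorem \ref{thm:main}. Its first half is \cite[Remark 3.4]{ABS24}.

\begin{prop}\label{prop:exceptions}
In case (a), $\Syz_2(C)$ is the scroll defined by the hyperelliptic pencil. In case (b), it is the Veronese surface.
\end{prop}

\begin{proof}
In case (a), let $A$ be the $g^1_2$. The multiplication $H^0(A)\otimes H^0(L-A)\to V$ gives a 1--generic $2\times(g+1)$ matrix of linear forms, of rank one along $C$. Its $2\times2$ minors are linearly independent and generate the prime ideal of a rational normal surface scroll $S\supset C$, see \cite[Chapter 6]{Ei}. In case (b), $C$ lies on the Veronese image $S\subset\bP^5$ of its plane. The ideal of $S$ is generated by the six independent $2\times2$ minors of a generic symmetric $3\times3$ matrix.

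In both cases $\dim I_{S,2}=\binom{g+1}{2}=m-1$, so $I_{C,2}=\langle Q\rangle\oplus I_{S,2}$ for some quadric $Q$. If $\ell$ is the coefficient of $Q$ in a linear syzygy, then $\ell Q\in I_S$. As $I_S$ is prime and contains no non--zero linear form, $\ell=0$. Thus $J_C\subset I_{S,2}$.

Conversely, every minor is one of the three minors $M_{12},M_{13},M_{23}$ of some $2\times3$ submatrix. The entries $\ell_1,\ell_2,\ell_3$ of a row of this submatrix are linearly independent, and
\[
\ell_1M_{23}-\ell_2M_{13}+\ell_3M_{12}=0.
\]
Hence every minor lies in $J_C$, and $J_C=I_{S,2}$.
\end{proof}

\begin{rem}\label{rem:ii}
Let $C$ be hyperelliptic of genus $g\ge5$, and let $L$ be general of degree $2g+2$, so that $L-K$ is not effective. An effective divisor $D$ of degree $4$ contained in a plane would satisfy $h^1(L-D)\ne0$, that is, $L-D=K$. Hence $C$ has no 4--secant plane, and yet $\Syz_2(C)$ is a surface. This is why case (ii) of the Introduction has to be read for non--hyperelliptic curves.
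\end{rem}

\begin{thebibliography}{ACGH}

\bibitem[Ag]{Ag} D. Agostini, \emph{The Martens--Mumford theorem and the Green--Lazarsfeld secant conjecture}, arXiv:2110.03561.

\bibitem[ABS19]{ABS19} M. Aprodu, A. Bruno, E. Sernesi, \emph{A characterization of bielliptic curves via syzygy schemes}, arXiv:1708.08056.

\bibitem[ABS24]{ABS24} M. Aprodu, A. Bruno, E. Sernesi, \emph{The second syzygy schemes of curves of large degree}, arXiv:2409.11855.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of Algebraic Curves, I}, Springer, 1985.

\bibitem[CKP]{CKP} J. Choe, S. Kwak, J. Park, \emph{Syzygies of secant varieties of smooth projective curves and gonality sequences}, arXiv:2307.03405.

\bibitem[EL15]{EL15} L. Ein, R. Lazarsfeld, \emph{The gonality conjecture on syzygies of algebraic curves of large degree}, Publ. Math. IH\'ES 122 (2015), 301--313.

\bibitem[Ei]{Ei} D. Eisenbud, \emph{The Geometry of Syzygies}, Graduate Texts in Math. 229, Springer, 2005.

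\bibitem[Gr84]{Gr84} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.

\bibitem[Gr84b]{Gr84b} M. Green, \emph{Koszul cohomology and the geometry of projective varieties, II}, J. Differential Geom. 20 (1984), 279--289.

\bibitem[GL88]{GL88} M. Green, R. Lazarsfeld, \emph{Some results on the syzygies of finite sets and algebraic curves}, Compositio Math. 67 (1988), 301--314.

\bibitem[LLP]{LLP} J. Lee, L. Li, J. Park, \emph{Graded Betti numbers of general curves of large degree}, arXiv:2609.11161.

\bibitem[Vo02]{Vo02} C. Voisin, \emph{Green's generic syzygy conjecture for curves of even genus lying on a K3 surface}, J. Eur. Math. Soc. 4 (2002), 363--404.

\end{thebibliography}

\end{document}
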